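\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]

\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\FF}{\mathbb{F}_2}
\newcommand{\Aut}{\mathrm{Aut}}

\title{Graphicahedra of Reflection Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A set $T$ of reflections generating a finite reflection group $W$ determines a simple abstract polytope whose $1$-skeleton is the Cayley graph of $(W,T)$. For symmetric groups this polytope is the graphicahedron. We find all automorphisms of the $1$-skeleton, for every $T$, when $W$ is simply laced or is irreducible of rank at least $5$. In particular we compute the index of the group of the polytope in the group of its graph. For $E_6$, $E_7$ and $E_8$ the index is $1$ unless $T$ contains all reflections. For $B_n$ and $D_n$ it can be read off a signed graph, and it may be doubly exponential in $n$. We also show that simply laced graphicahedra with isomorphic $1$-skeleta are isomorphic.
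\end{abstract}

{\bf Key words.} ~ Graphicahedron, reflection groups, Cayley graphs, signed graphs.

{\bf MSC 2020.} ~ Primary: 05C25. Secondary: 20F55, 52B15.

\section{Introduction}

This paper asks how much of a graphicahedron is remembered by its edge graph. The graphicahedron $\cP_G$ of a connected graph $G$ on $p$ vertices was introduced by Araujo-Pardo, Del R\'io-Francos, L\'opez-Dudet, Oliveros \& Schulte~\cite{graphi}, and studied further in \cite{AB,sym}. Its $1$-skeleton is the Cayley graph of $S_p$ for the transpositions given by the edges of $G$, and for $p\geq 3$ its automorphism group is $S_p\rtimes\Gamma(G)$, where $\Gamma(G)$ is the automorphism group of $G$ (see \cite[Theorem 5.1]{graphi}). The construction and the description of its group were extended to edge-colored graphs in \cite{color}. It is harder to find the automorphisms when only the uncolored $1$-skeleton is given. After work of Feng~\cite{feng} and Ganesan~\cite{gan13,gan15}, Gijswijt \& de Meijer~\cite{GM} proved Ganesan's conjecture that the group remains $S_p\rtimes\Gamma(G)$ unless $G$ is a $4$-cycle or is complete. For other reflection groups, the results known to us concern special generating sets. White~\cite{white} treats simple reflections, and Cao, Lv \& Xia~\cite{CLX} treat unions of conjugacy classes in almost simple groups, which covers the set of all reflections of $E_6$.

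We solve the problem for an arbitrary generating set $T$ of reflections in any irreducible finite reflection group $W$ of rank at least $5$, and in any simply laced one. The case $A_n$ gives a short new proof of the theorem of \cite{GM}. The $4$-cycle turns out to be the first member of an infinite family of exceptions in type $D_n$, and three further families occur in type $B_n$. In each case we describe all automorphisms and count them. The resulting list (Theorem~\ref{main}) is incomplete in rank $4$, so its bound on the rank is sharp. The irreducible groups that we do not settle are the dihedral groups of order at least $8$ and the five groups $B_3$, $B_4$, $F_4$, $H_3$, $H_4$.

Section~\ref{basic} fixes notation and recalls the polytope attached to $(W,T)$. In Section~\ref{cayley} we study what a graph isomorphism can do to short cycles. In Section~\ref{signed} we construct additional automorphisms in types $B_n$ and $D_n$ and determine their number. Section~\ref{group} contains the main theorems, and Section~\ref{examples} illustrates them.

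\section{Reflection groups and polytopes}
\label{basic}

We refer to Humphreys~\cite{hum} for reflection groups and to McMullen \& Schulte~\cite{ARP} for abstract polytopes. Let $W$ be a finite real reflection group, $R$ its set of reflections, and $T\subseteq R$ a generating set. We denote groups by their types, and call $W$ {\em simply laced\/} if its irreducible factors have type $A$, $D$ or $E$. The group $A_3$ is regarded as $D_3$.

The Cayley graph $\cG=\cG(W,T)$ has vertex set $W$ and an edge $\{w,tw\}$ with {\em label\/} $t$ for all $w\in W$ and $t\in T$. The {\em graphicahedron\/} $\cP=\cP(W,T)$ consists of a least face and the pairs $(K,\langle K\rangle w)$ with $K\subseteq T$ and $w\in W$, ordered by inclusion in both components. For $W=S_p$ this is the polytope of \cite{graphi}.

An isomorphism $\varphi:\cG(W,T)\to\cG(W',T')$ defines bijections $\sigma_w:T\to T'$ and permutations $\delta_{w,t}$ of $T$ by
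\[ \varphi(tw)=\sigma_w(t)\,\varphi(w),\qquad \delta_{w,t}:=\sigma_w^{-1}\sigma_{tw}. \]
We call $\varphi$ {\em affine\/} if $\varphi(w)=\alpha(w)\gamma$ for some $\gamma\in W'$ and some group isomorphism $\alpha$ with $\alpha(T)=T'$. This holds if and only if $\sigma_w$ is independent of $w$, that is, if and only if every $\delta_{w,t}$ is trivial.

By \cite[Theorems 3.1 and 4.1]{color}, $\cP$ is a simple abstract polytope of rank $|T|$ with $1$-skeleton $\cG$, and its automorphism group $\Gamma(\cP)$ consists of the automorphisms of $\cG$ that permute the label classes. These are the affine ones, so
\[ \Gamma(\cP)=W\rtimes\Aut(W,T), \]
where $\Aut(W,T)$ is the stabilizer of $T$ in $\Aut(W)$. Our object is the full automorphism group $\Gamma(\cG)$ of the graph, and the index
\[ \iota(W,T):=[\Gamma(\cG):\Gamma(\cP)]. \]
The index is $1$ precisely when $\cG$ is a normal Cayley graph in the sense of \cite{GM}.

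We use three standard facts. We say that a reflection lies in a subspace if its root does.

First, if $t_1,\ldots,t_k$ have linearly independent roots, then the image of $t_1\cdots t_k-1$ is their span (see Carter~\cite[\S2]{car}). Every other factorization of this product into $k$ reflections therefore has the same span. A product of three reflections is a reflection if and only if their roots are dependent.

Second, an automorphism of $S_n$ that preserves the transpositions is inner, and for $n\geq5$ an automorphism of $B_n$ or $D_n$ that preserves the reflections is conjugation by an element of $B_n$. (The Coxeter diagrams are trees, so the images of the simple reflections have unit roots with the original Gram matrix. The automorphism is thus induced by an isometry permuting the mirrors.)

Third, let $W$ be irreducible and simply laced, with roots $\pm\alpha_r$ of squared length $2$ and root lattice $L$. Then $(\alpha_r,\alpha_s)$ is even if and only if $r$ and $s$ commute, and the roots of $T$ span $L$. Call $s,s'\in T$ {\em similar\/} if they commute with the same elements of $T$. Equivalently, $\alpha_s-\alpha_{s'}\in 2L^*$, or again, $s$ and $s'$ commute with the same elements of $R$.

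\section{Cayley graphs}
\label{cayley}

The use of $4$-cycles, subgraphs $K_{3,3}$ and hexagons to control the maps $\sigma_w$ comes from \cite{feng,gan13,GM}. The new ingredient in this section is a parity argument in the root lattice, which replaces the case analysis of the graph $G$ in \cite{GM}.

Let $W$ be simply laced or of type $B_n$. For distinct $s,t\in T$, let $\mu(s,t)$ be the number of pairs $(a,b)\in T^2$ with $ab=st$. This is the number of common neighbors of $sw$ and $tw$, so every $\sigma_w$ preserves $\mu$. All such $a,b$ lie in the plane of $s$ and $t$, which contains two, three or four reflections. Inspecting these planes gives the following values.
\begin{itemize}
\item $\mu(s,t)=1$ if $st\neq ts$ and the plane contains no other element of $T$.
\item $\mu(s,t)=3$ if $st$ has order $3$ and $sts\in T$.
\item $\mu(s,t)$ is $2$ or $4$ otherwise, and is $2$ if $W$ is simply laced.
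\end{itemize}
In the first case we call $\{s,t\}$ {\em thin}. A path, cycle or factorization is thin if any two consecutive labels form a thin pair. Isomorphisms preserve thin paths.

For the rest of this section, $W$ and $W'$ are simply laced and $\varphi:\cG(W,T)\to\cG(W',T')$ is an isomorphism. Then all $\sigma_w$ and $\delta_{w,t}$ preserve commutation.

\begin{lemma}\label{local}
The permutation $\delta_{w,t}$ fixes every $r\in T$ that commutes with $t$. If $\mu(r,t)=3$, then $\varphi$ maps $\langle r,t\rangle w$ onto $\langle\sigma_w(r),\sigma_w(t)\rangle\varphi(w)$, and $\delta_{w,t}(r)\in\{r,trt\}$.
\end{lemma}

\begin{proof}
Clearly $t$ is fixed. If $r\neq t$ commutes with $t$, the path $rw,w,tw$ lies in a unique $4$-cycle, and opposite edges of this cycle have equal labels. The same is true of its image, so $\sigma_{tw}(r)=\sigma_w(r)$. If $\mu(r,t)=3$, the coset $\langle r,t\rangle w$ spans a $K_{3,3}$. It consists of the three common neighbors of $rw$ and $tw$ and the common neighbors of those three. The last two claims follow.
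\end{proof}

From now on in this section, $W$ and $W'$ are also irreducible. A {\em square\/} is a set $\{s,t,s',t'\}$ that is the intersection of $T$ with a $3$-dimensional subspace, where the reflections of $W$ in this subspace generate $S_4$ and $s,t,s',t'$ correspond to $(1\,2),(2\,3),(3\,4),(4\,1)$.

\begin{lemma}\label{thin}
Let $\{s,t\}$ be thin, and suppose that $s':=\delta_{w,t}(s)\neq s$. Then\\
(a) there is a square $Q=\{s,t,s',t'\}$, and $\sigma_{sw}(Q)$ is a square;\\
(b) $sts$ has exactly four factorizations into three elements of $T$;\\
(c) $s$ is similar to $s'$, $t$ is similar to $t'$, and $W=D_n$ for some $n\geq3$.
\end{lemma}

\begin{proof}
Put $y:=sw$ and $u:=sts$. The path from $y$ to $uy$ with labels $s,t,s$ is mapped to a thin path with labels $a_1,a_2,a_3$, where $a_3\neq a_1$. By thinness $a_3$ is not in the plane of $a_1$ and $a_2$. So these reflections generate a group $S_4$ in which their product is a $4$-cycle, say $z=(1\,2\,3\,4)$. All factorizations of $z$ into three reflections lie in this $S_4$. Those in which consecutive factors do not commute are the conjugates under $\langle z\rangle$ of
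\[ (1\,2)(2\,3)(3\,4)\qquad\mbox{and}\qquad(1\,4)(1\,3)(1\,2). \]
At least two of these eight are thin factorizations in $T'$, since we also have the image of the path $t,s,t$. If $(1\,4)(1\,3)(1\,2)$ were one of them, then $(2\,3),(3\,4)\notin T'$, whereas each of the other seven uses $(2\,3)$ or $(3\,4)$. Hence two factorizations of the first kind are thin, and $T'$ meets $S_4$ in a square $\{a_1,a_2,a_3,a_4\}$. It follows that $\varphi(y)$ and $\varphi(uy)$ are joined by exactly four walks of length $3$. They are thin, with labels $a_i,a_{i+1},a_{i+2}$ (indices modulo $4$). This proves (b).

Consider the four preimages. Since $u$ is a reflection, the labels of each lie in a plane, so by thinness they have the form $b,c,b$. The four paths are therefore $sts$, $tst$, $s''t's''$ and $t's''t'$ for suitable $s'',t'$. We choose the notation so that $\sigma_y(s'')=a_3$; then $s''$ commutes with $s$. The planes of $s,t$ and of $s'',t'$ are distinct and both contain $u$. So these reflections generate an $S_4$ in which $u=(1\,3)$ and $s,t,s'',t'$ are $(1\,2),(2\,3),(3\,4),(4\,1)$. Since $\sigma_y$ preserves thin pairs, $Q:=\{s,t,s'',t'\}$ is a square.

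Let $b,c,b$ be one of the four paths, with image $a_i,a_{i+1},a_{i+2}$, and let $b^*$ be the element opposite to $b$ in $Q$. Lemma~\ref{local} gives $\sigma_{by}(b^*)=\sigma_y(b^*)=a_{i+2}=\sigma_{cby}(b)$. Thus
\begin{equation}\label{four}
\delta_{by,c}(b)=b^*.
\end{equation}
Taking $b=s$ shows that $s''=s'$, which proves (a).

Choose signs so that $v:=\alpha_s+\alpha_{s'}=\alpha_t+\alpha_{t'}$, and let $r\in T$. Suppose $r$ commutes with some $c\in Q$. Each element of $Q$ is the middle label of one of the four paths, so (\ref{four}) provides a permutation of $T$ that preserves commutation, fixes $r$, and takes $b$ to $b^*$. Hence $(\alpha_r,v)=(\alpha_r,\alpha_b)+(\alpha_r,\alpha_{b^*})$ is even. If $r$ commutes with no element of $Q$, then $(\alpha_r,v)$ is a sum of two odd numbers. So $v\in2L^*$, which gives both similarities.

The vector $v/2\in L^*$ has length $1$. This excludes $E_6$, $E_7$ and $E_8$, whose dual lattices have minimal squared lengths $4/3$, $3/2$ and $2$ (see \cite[Ch.~4]{CS}). It remains to exclude $S_p$ with $p\geq5$. There $(1\,2)$ and $(3\,4)$ are not similar, as $(1\,5)$ shows.
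\end{proof}

Call the edge $\{w,tw\}$ {\em twisted\/} if $\delta_{w,t}(s)=tst\neq s$ for some $s\in T$. Since $\delta_{tw,t}=\delta_{w,t}^{-1}$, this does not depend on the choice of the end $w$.

\begin{lemma}\label{twist}
If some edge is twisted, then $T=R$ and the map $w\mapsto\varphi(w^{-1})$ is affine.
\end{lemma}

\begin{proof}
Let $\delta=\delta_{w,t}$ satisfy $\delta(s)=tst\neq s$, and let $r\in T$ not commute with $t$. If $\delta(r)$ were similar to $r$, then modulo $2$ we would have
\[ (\alpha_s,\alpha_r)\equiv(\alpha_{\delta(s)},\alpha_{\delta(r)})\equiv(\alpha_s+\alpha_t,\alpha_r)\equiv(\alpha_s,\alpha_r)+1. \]
So Lemmas~\ref{local} and \ref{thin} force $\mu(r,t)=3$ and $\delta(r)=trt$.

The restriction of $\varphi$ to $\langle r,t\rangle w$ is now a non-affine isomorphism between two copies of $\cG(S_3,R)=K_{3,3}$. Of the $72$ such isomorphisms, $36$ are affine. The others are their compositions with inversion, and inversion twists every edge. Hence $\{w,rw\}$ is twisted.

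As $W$ is irreducible, any two elements of $T$ are linked by a chain of non-commuting pairs. So all edges at $w$ are twisted, and by connectedness so are all edges of $\cG$. Thus $\delta_{w,t}(r)=trt$ for all $w,t,r$. In particular $T$ is closed under conjugation, so $T=R$. Induction gives $\sigma_w(r)=\sigma_1(w^{-1}rw)$, and therefore $\varphi((rw)^{-1})=\sigma_1(r)\varphi(w^{-1})$, as required.
\end{proof}

\section{Signed graphs}
\label{signed}

Let $n\geq3$ and $[n]:=\{1,\ldots,n\}$. We write $B_n=\FF^n\rtimes S_n$, with product $(y,\pi)(y',\pi')=(y+\pi y',\pi\pi')$. Let $e_1,\ldots,e_n$ be the standard basis of $\FF^n$, and let $|y|\in\FF$ be the sum of the coordinates of $y$. The subgroup $D_n$ is given by $|y|=0$. The {\em short\/} reflections are $h_i:=(e_i,1)$. The {\em long\/} reflections come in pairs of {\em twins\/}, $(i\,j)$ and $(i\,j)^-:=(e_i+e_j,(i\,j))$, which are said to lie {\em over\/} $ij$.

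Let $T$ generate $B_n$ or $D_n$. Write $T_0$ for the set of long reflections in $T$, and put $H:=\{i\mid h_i\in T\}$. The pairs $ij$ under the elements of $T_0$ are the edges of a connected graph $G$ on $[n]$. We identify edges with transpositions. An edge is {\em double\/} if both twins over it are in $T$, and {\em single\/} otherwise. After conjugation by a sign change we may assume that $T_0$ contains the transpositions of a spanning tree. Hence $T_0$ generates either $D_n$ or a conjugate of $S_n$; in the second case we call $T_0$ {\em balanced}.

A vertex, or a set of vertices, is {\em full\/} if every edge with exactly one end in it is double. Define a partition $\Pi_i$ of $[n]\setminus\{i\}$ as follows. If $i$ is full, its classes are the components of $G-i$; otherwise it has only one class. Put
\begin{equation}\label{nu}
\nu(T):=(n-1)\sum_{i=1}^n\bigl(|\Pi_i|-1\bigr)+\sum_b\left(\binom{n}{n_b}-n\right),
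\end{equation}
where $b$ runs over the bridges of $G$ whose two ends are full vertices, and $n_b$ is the number of vertices on one side of $b$. Note that $\nu(T)>0$ if and only if $G$ has a full cut vertex.

Let $M$ be the vector space of maps $f=(f_1,\ldots,f_n):S_n\to\FF^n$ such that, for all $\pi$ and all edges $\tau=(i\,j)$,
\begin{equation}\label{spline}
f(\tau\pi)+\tau f(\pi)\in
\begin{cases}\{0,e_i+e_j\}&\mbox{if $\tau$ is double},\\ \{0\}&\mbox{if $\tau$ is single}.\end{cases}
\end{equation}
For $f\in M$ the sum $|f(\pi)|$ is constant, and we call $f$ {\em even\/} if it is zero. The {\em shear\/}
\[ \varphi_f(y,\pi):=(y+f(\pi),\pi) \]
takes each edge of $\cG$ to an edge with the same label or its twin. So it is an automorphism of $\cG$, provided $f$ is even when $W=D_n$.

When all edges are double, $M$ is an analogue modulo $2$ of the space of linear splines studied over $\mathbb{C}$ by Lesnevich~\cite{les}, which is also governed by cut vertices and bridges. Since we need characteristic $2$ and single edges, we compute it directly.

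A function $p$ on $S_n$ is {\em invariant\/} under $\rho$ if $p(\rho\pi)=p(\pi)$ for all $\pi$. Let $U_i$ be the space of functions $S_n\to\FF$ that depend only on the sets $\pi^{-1}(C)$ with $C\in\Pi_i$; equivalently, they are invariant under the symmetric group $S_C$ of each class. Put
\begin{align*}
\widetilde M&:=\{f\mid f_i\in U_i\mbox{ for all $i$, and }f_1+\cdots+f_n\mbox{ is constant}\},\\
M_0&:=\{\pi\mapsto u+\pi v\mid u,v\in\FF^n\}\subseteq\widetilde M.
\end{align*}
The maps $\pi\mapsto\pi v$ lie in $M$; their shears are right multiplications.

\begin{lemma}\label{shear}
We have $M\subseteq\widetilde M$, and every element of $\widetilde M$ differs from an element of $M$ by a constant. The shear $\varphi_f$ is affine if and only if $f\in M_0$.
\end{lemma}

\begin{proof}
Let $f\in M$. Each $f_i$ is invariant under the edges missing $i$, so $f_i\in U_i$ when $i$ is full. Suppose that $f_j(\tau\pi)+f_i(\pi)$ is constant for some edge $\tau=(i\,j)$, as happens when $\tau$ is single. Then $f_i$ is also invariant under the $\tau$-conjugates of the edges missing $j$. Together, these transpositions form the connected graph on $[n]\setminus\{i\}$ obtained by contracting $ij$. Hence $f_i(\pi)=g_i(\pi^{-1}(i))$ for some function $g_i$ on $[n]$. This shows that $M\subseteq\widetilde M$.

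If $\varphi_f$ is affine, the left side of (\ref{spline}) is independent of $\pi$, so the preceding argument applies to every edge. It also shows that $g_i+g_j$ is constant along each edge, whence $f\in M_0$. Conversely, $f=u+\pi v$ gives the affine map $w\mapsto uwv$.

Finally let $f\in\widetilde M$, and write $f_i(\pi)=g_i(\pi^{-1}(i))$ for each vertex $i$ that is not full. If $\tau=(i\,j)$ is single, every $f_l$ with $l\neq i,j$ is invariant under $\tau$, and hence so is $f_i+f_j$. This says that $g_i+g_j$ is constant. Adding $g_i(1)$ to $f_i$ for each vertex $i$ that is not full produces an element of $M$.
\end{proof}

\begin{lemma}\label{dim}
The space $\widetilde M/M_0$ has dimension $\nu(T)$. Hence the affine shears form a subgroup of index $2^{\nu(T)}$ in the group of shears of $\cG$.
\end{lemma}

\begin{proof}
The second claim follows from the first and Lemma~\ref{shear}. Restricting to even maps does not change the index, since $\pi\mapsto\pi e_1$ lies in $M\cap M_0$ and is not even.

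Let $\Lambda$ be the space of functions $\pi\mapsto\sum_k x_{k,\pi^{-1}(k)}$, where $x$ is an $n\times n$ matrix over $\FF$. Such a function is invariant under $(k\,l)$ if and only if rows $k$ and $l$ of $x$ differ by a constant row. So, given a partition of $[n]$ into $r$ classes, the functions in $\Lambda$ invariant under the symmetric groups of the classes form a space of dimension $(r-1)(n-1)+1$. The spaces $U_i\cap\Lambda$ span $\Lambda$, and $\dim M_0=2n-1$. Therefore
\begin{align*}
\dim(\widetilde M\cap\Lambda^n)/M_0&=\sum_i\bigl(|\Pi_i|(n-1)+1\bigr)-(n-1)^2-(2n-1)\\
&=(n-1)\sum_i(|\Pi_i|-1).
\end{align*}

Put $\widehat U_i:=(U_i+\Lambda)/\Lambda$. Again because the $U_i\cap\Lambda$ span $\Lambda$, the quotient $\widetilde M/(\widetilde M\cap\Lambda^n)$ is the kernel of the summation map on $\bigoplus_i\widehat U_i$. Its dimension is $\sum_{j>1}\dim J_j$, where
\[ J_j:=\widehat U_j\cap\sum_{i<j}\widehat U_i. \]
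Number the vertices so that every initial segment is connected in $G$, and fix $j>1$. The earlier vertices lie in one class $C$ of $\Pi_j$. Its complement $\overline C$ in $[n]$ is connected, so the functions in $U_i$ with $i<j$ are invariant under $S_{\overline C}$.

Let $g\in U_j$ represent an element of $J_j$, say $g=\sum_{i<j}g_i+\ell$ with $g_i\in U_i$ and $\ell\in\Lambda$. Split $\ell=\ell_C+\ell_{\overline C}$ according to the rows of its matrix. Then
\[ p:=g+\ell_{\overline C}=\sum_{i<j}g_i+\ell_C \]
is invariant under $S_C$ by the first expression and under $S_{\overline C}$ by the second. So every element of $J_j$ is represented by a function $p$ of the set $\pi^{-1}(C)$.

Suppose that $j$ is full, has only one neighbor $c$ in $C$, and $c$ is full. Then $cj$ is a bridge, $c<j$, and $\overline C\in\Pi_c$. All functions of $\pi^{-1}(C)$ lie in $U_c\cap U_j$, so $\dim J_j=\binom{n}{|C|}-n$. Each bridge in (\ref{nu}) arises exactly once in this way, from its later end.

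In all other cases we claim that $p\in\Lambda$. This is clear if $|C|=1$ or $|\overline C|=1$, so assume otherwise; then $j$ is full. Choose distinct $d_1,d_2\in\overline C$ and a neighbor $c_1\in C$ of $j$. Let $c_2$ be a second neighbor of $j$ in $C$ if there is one. If not, $c_1$ is not full, and we take any $c_2\in C\setminus\{c_1\}$. For $i\in C\setminus\{c_1\}$ the functions in $U_i$ are invariant under $(c_1\,d_1)$, and those in $U_{c_1}$ are invariant under $(c_2\,d_2)$. Each row term of $\ell_C$ is invariant under one of the two. So $p$ sums to zero over every orbit of the group of order $4$ that they generate.

Regard $p$ as a function on subsets of size $|C|$. We have shown that $p(X\cup\{a\})+p(X\cup\{a'\})$ does not change when one element of $X\subseteq[n]\setminus\{a,a'\}$ is exchanged. So it has a value $\theta(a,a')$ independent of $X$. Since $|X|\leq n-3$, we can choose $X$ to avoid any three points, and this gives $\theta(a,a')+\theta(a',a'')=\theta(a,a'')$. Hence $\theta(a,a')=v_a+v_{a'}$ for some $v\in\FF^n$, and $p(Y)+\sum_{a\in Y}v_a$ is constant. Thus $p\in\Lambda$.
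\end{proof}

The root system $D_4$ has three presentations as $\{\pm\varepsilon_i\pm\varepsilon_j\}$, which are permuted by triality and have different pairs of twins. In the next theorem, $\nu(T)$ for $D_4$ means the largest of the three values.

\section{The group of the $1$-skeleton}
\label{group}

We begin with the simply laced groups, where it costs nothing to treat isomorphisms along with automorphisms.

\begin{theorem}\label{ade}
Let $W$ and $W'$ be irreducible and simply laced, of rank at least $2$. Every isomorphism $\cG(W,T)\to\cG(W',T')$ has the form $\alpha\circ\psi$, where $\alpha$ is affine and $\psi$ is the identity, the inversion (if $T=R$), or a shear (if $W=D_n$). Moreover,
\[ \iota(W,T)=\begin{cases}2&\mbox{if }T=R,\\ 2^{\nu(T)}&\mbox{if $W=D_n$, $n\geq3$, and }T\neq R,\\ 1&\mbox{otherwise}.\end{cases} \]
\end{theorem}

\begin{proof}
If $T=R$, there are no thin pairs and inversion is a non-affine automorphism. The claims then follow from Lemmas~\ref{local} and \ref{twist}.

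Let $T\neq R$, and let $\varphi$ be a non-affine isomorphism with $\varphi(1)=1$. No edge is twisted, so Lemma~\ref{thin} applies whenever some $\delta_{w,t}$ moves a label. It yields a square $Q=\{s,t,s',t'\}$ and shows that $W=D_n$. As $T'$ has a thin pair, the same applies to $\varphi^{-1}$, and comparison of orders gives $W'=D_n$.

First we show that every $\sigma_w$ preserves twins, and that every $\delta_{w,t}$ takes each label to itself or its twin. For $n\neq4$, distinct reflections of $D_n$ are similar if and only if they are twins, so this follows from Lemma~\ref{thin}(c).

For $n=4$, identify the twelve reflections with the classes of $L/2L$ outside the subgroup $V=2L^*/2L$ of order $4$. Two reflections commute if and only if they lie in the same coset of $V$; otherwise $aba=a+b$. The three presentations of $D_4$ correspond to the non-zero $v\in V$, with twins $a$ and $a+v$. Choose the presentation of $W$ with $v=s+s'=t+t'$, and choose that of $W'$ in the same way from the image square in Lemma~\ref{thin}(a). The twins $s+t$ and $s'+t$ are not in $T$. So the twin classes of $T$ are $\{s,s'\}$, $\{t,t'\}$, and the intersections of $T\setminus Q$ with the three cosets. Hence the map $\sigma_{sw}$ of Lemma~\ref{thin}(a) preserves twins.

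Still with $n=4$, the permutation $\delta_{w,t}$ that moves $s$ also moves $s'$. By Lemma~\ref{thin}(b), all factorizations of $s+t$ and $s'+t$ into three elements of $T$ lie in $Q$. If $T\setminus Q$ had elements $a\in s+V$ and $b\in t+V$, then $aba$ would be a further one. So two of the three cosets meet $T$ within a pair of twins, and every square of $T$ consists of two pairs of twins. Thus the presentation of $W$ depends only on $T$, and each $\delta_{w,t}$ moves labels only to their twins. Our claim follows in this case too.

Let $\overline w\in S_n$ denote the image of $w\in D_n$, and let $N$ be the kernel of this projection. Since $\overline{\sigma_w(r)}$ is independent of $w$, the map $w\mapsto\overline{\varphi(w)}$ is a homomorphism onto $S_n$. Its kernel contains $ss'$, and hence the normal closure $N$ of $ss'$. The induced automorphism of $S_n$ preserves transpositions, so it is inner. After conjugating $T'$ we may assume that $\varphi(w)=F(w)w$ with $F(w)\in N$. Then $T$ and $T'$ have the same graph $G$ and the same double edges. For $r\in T$ over $ij$ we have
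\[ F(rw)+\overline rF(w)\in\{0,e_i+e_j\}, \]
and this vector is independent of $w$ if $ij$ is single. For twins $r,r'\in T$, Lemma~\ref{local} gives $\varphi(rr'w)=rr'\varphi(w)$, so $F(rr'w)=F(w)$.

Next we prove that $F(w)$ depends only on $\overline w$. Consider the subgroups
\[ I_i:=\{g\in W\mid F_i(gw)=F_i(w)\mbox{ for all }w\}. \]
The group $I_i$ contains the labels over edges missing $i$, and also $e_k+e_l$ for every double edge $kl$. If $r$ lies over a single edge $ij$, then $I_j=rI_ir$. As in Lemma~\ref{shear}, the image of $I_i$ in $S_n$ therefore contains $S_C$ for each $C\in\Pi_i$, and this image preserves $I_i\cap N$.

If $i$ is full, each class of $\Pi_i$ contains some $l$ with $e_i+e_l\in I_i$, so $N\subseteq I_i$. Suppose $i$ is not full. The two adjacent double edges under $Q$ show that $e_k+e_l\in I_i$ for some distinct $k,l\neq i$, and hence for all of them. So $N\subseteq I_i$ if $i$ lies on a double edge. Any other vertex is joined to such a vertex by single edges. Thus $N\subseteq I_i$ for all $i$.

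We now have $F(w)=f(\overline w)$ with $f\in\widetilde M$ and $|f|=0$. Choose a constant $u$ with $f+u\in M$, and put $f'(\pi):=f(\pi)+u+\pi u$. Then $f'\in M$ is even and $\varphi(w)=u\,\varphi_{f'}(w)\,u^{-1}$. This is the required form, and Lemma~\ref{dim} gives the index. For $n=4$, the shears of each presentation bound the index from below, and if there is a non-affine automorphism then the presentation found above attains it.
\end{proof}

A simple convex polytope is determined by its graph (see \cite{BM,kalai}). The next result is an analogue within the class of simply laced graphicahedra. For $S_p$ with $p\geq5$, its first assertion is due to Ganesan~\cite{gan16}.

\begin{corollary}\label{iso}
Let $W$ and $W'$ be simply laced, possibly reducible. If $\cG(W,T)\cong\cG(W',T')$, then some group isomorphism $W\to W'$ takes $T$ to $T'$, and so $\cP(W,T)\cong\cP(W',T')$. Moreover, $\iota(W,T)$ is the product of the indices of the irreducible factors, where $A_1$ has index $1$.
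\end{corollary}

\begin{proof}
Each $\sigma_w$ preserves commutation, so it matches the irreducible factors of $W$ with those of $W'$. By Lemma~\ref{local}, $\delta_{w,t}$ fixes all labels outside the factor of $t$. Hence the matching is independent of $w$, and the restriction of $\sigma_w$ to a factor depends only on the component of $w$ in that factor. So every isomorphism is a product of isomorphisms between the graphs of the factors. Apply Theorem~\ref{ade} to each of them.
\end{proof}

In type $B_n$ we must first recognize the edges with short labels, which we call {\em short edges}.

\begin{lemma}\label{short}
If $W=B_n$ with $n\geq4$, then every automorphism of $\cG$ maps short edges to short edges.
\end{lemma}

\begin{proof}
Call two labels {\em adjacent\/} if their value of $\mu$ is odd. Two long labels are adjacent if and only if their edges in $G$ share exactly one vertex. The neighbors of $h_i$ are the labels over single edges $ij$ with $j\notin H$, and these pairs are thin. Call a label {\em simplicial\/} if its neighbors are pairwise adjacent; short labels are simplicial. Call two labels {\em equivalent\/} if their edges in $\cG$ lie in one orbit of $\Gamma(\cG)$. Equivalent labels are related by a permutation of $T$ preserving adjacency.

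Let $X$ be the set of long labels equivalent to short ones, and suppose $c_0\in X$. Choose a long neighbor $b_0$ of $c_0$. The pair $\{b_0,c_0\}$ is thin, and some automorphism maps a hexagon $\langle b_0,c_0\rangle w$ to a thin hexagon with labels $a_1,\ldots,a_6$, where $a_1=h_i$ and $a_1,a_3,a_5$ are the images of $c_0$. The number of short labels in a cycle is even, and here no two are consecutive. So there are exactly two, and we may assume that the second is $a_3$ or $a_4$.

Suppose $a_4$ is short. As $a_3$ is simplicial, $a_2$ is adjacent to $a_4$, which forces $a_4=h_i$. The other four labels then lie over single edges at $i$. Projecting the relation $a_1\cdots a_6=1$ to $S_n$ gives $a_5=a_3$ and $a_6=a_2$. So $h_i$ commutes with $a_2a_3$, which is absurd because $a_2a_3$ moves $i$.

Hence $a_3$ is short. Then $a_3=h_i$, and $a:=a_2$ lies over a single edge $ij$ with $j\notin H$. The product $a_4a_5a_6=h_iah_i$ is the twin $a'$ of $a$. Since it is a reflection, thinness gives $(a_4,a_5,a_6)=(b,c,b)$, where $b$ lies over a single edge $il$ with $l\notin H$, and $c$ lies over $jl$. As $c$ is simplicial, no edge of $G$ leaves the triangle $ijl$ at $j$ or $l$. So $a$ and $b$ are the only neighbors of $c$, and hence also the only neighbors of the equivalent label $h_i$. They are not simplicial, because $c$ and $h_i$ are not adjacent. Since $n\geq4$, some edge $im$ leaves the triangle. Its labels are not adjacent to $h_i$, so
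\begin{equation}\label{alt}
im\mbox{ is double},\quad\mbox{or}\quad m\in H.
\end{equation}

The reflection $a'$ has exactly three factorizations into three elements of $T$, namely $h_iah_i$, $bcb$ and $cbc$. So $u:=c_0b_0c_0\notin T$ also has exactly three. Each lies in a plane containing $u$, and a plane with at most three reflections contributes none or two. Hence the plane of $u$ and its twin contributes, and the twin of $u$ is in $T$. We conclude that every $c_0\in X$ lies over an edge of a triangle of $G$ whose other two edges carry the only two neighbors of $c_0$. These neighbors are not simplicial, so they are not in $X$.

Consequently the edges of $G$ under $X$ form a matching, and those under $S:=T_0\setminus X$ form a connected spanning subgraph. The edges of $\cG$ with labels in $S$ are permuted by $\Gamma(\cG)$, and hence so are the cosets $\langle S\rangle w$. If $\langle S\rangle=D_n$, the short edges are exactly those joining different cosets, so they are permuted as well. This contradicts $X\neq\emptyset$.

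We may therefore assume that $\langle S\rangle=S_n$. The labels over $im$ are in $S$, since their neighbors $a,b$ do not complete a triangle with $im$. So $im$ is single, and $|H|\geq2$ by (\ref{alt}). The cosets are the sets $S_nx$ with $x\in\FF^n$. Short edges join cosets whose vectors differ in one coordinate, and each such pair is joined by $|H|(n-1)!\geq2(n-1)!$ edges. The other edges between distinct cosets have labels of the form $(k\,k')^-$, of which $X$ contains at most $n/2$. They join cosets whose vectors differ in two coordinates, with at most $n(n-2)!<2(n-1)!$ edges for each pair. So again the short edges are permuted, a contradiction.
\end{proof}

Let $\Sigma$ be the image in $S_n$ of the normalizer of the set $T_0$ in $B_n$. This is the automorphism group of the signed graph up to switching. Define $\lambda(T)$ as follows.
\begin{itemize}
\item If $H=\{j\}$, then $\lambda(T)-1$ is the number of $k\neq j$ in the $\Sigma$-orbit of $j$ such that $\{j,k\}$ is full.
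\item If $H=\{j,k\}$ is a full pair, then $\lambda(T)=2^{\binom{n}{n_b}}$ when $b=jk$ is a double edge and a bridge, and $\lambda(T)=2$ otherwise.
\item In all other cases, $\lambda(T)=1$.
\end{itemize}

\begin{theorem}\label{typeB}
Let $W=B_n$ with $n\geq5$.\\
(a) Suppose $T_0$ is balanced. If $H\neq[n]$, then $\iota(W,T)=1$. If $H=[n]$, then $\iota(W,T)$ is $2\cdot n!$ or $n!$, according as $G$ is complete or not.\\
(b) Suppose $T_0$ is not balanced. Then $\iota(W,T)=2^{\nu(T)}\lambda(T)\,\eta$, where $\eta=2$ if $T_0$ contains all long reflections and $|H|\in\{1,n\}$, and $\eta=1$ otherwise.
\end{theorem}

\begin{proof}
By Lemma~\ref{short}, automorphisms permute the cosets $\langle T_0\rangle w$.

(a) Assume that $\langle T_0\rangle=S_n$, and write the vertices as $\pi x$ with $\pi\in S_n$ and $x\in\FF^n$. The short edges join $\pi x$ to $\pi(x+e_a)$ for $a\in\pi^{-1}(H)$. So the cosets $S_nx$ form an $n$-cube, and right multiplications induce all its automorphisms. It therefore suffices to compute the index among the automorphisms that fix every coset. These are the maps $\pi x\mapsto\psi_x(\pi)x$, where the $\psi_x$ are automorphisms of $\cG(S_n,T_0)$ such that
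\begin{equation}\label{cube}
\psi_x(\pi)\in K\pi,\qquad \psi_{x+e_a}(\pi)=\psi_x(\pi)\ \mbox{ for }a\in\pi^{-1}(H).
\end{equation}
Here $K$ is the stabilizer of $H$ in $S_n$. By Theorem~\ref{ade}, $\psi_x(\pi)=\kappa\pi^{\pm1}\gamma$ with $\kappa\in\Gamma(G)$ and $\gamma\in S_n$, and the exponent $-1$ is available precisely when $G$ is complete.

If $H=[n]$, then (\ref{cube}) says that all $\psi_x$ equal one arbitrary automorphism $\psi$. The label $h_j$ at $\pi x$ is sent to $h_k$ with $k=\psi(\pi)\pi^{-1}(j)$. So the map is affine if and only if $\psi(\pi)=\kappa\pi$, which gives the stated index.

If $H\neq[n]$, then $K$ is non-trivial and intransitive, so it contains no non-trivial normal subgroup of $S_n$. The exponent $-1$ would make every right coset of $K$ a left coset, and so cannot occur. From $\kappa\pi\gamma\pi^{-1}\in K$ for all $\pi$, we see that $K$ contains the normal subgroup generated by the commutators $\gamma^{-1}\pi\gamma\pi^{-1}$. Hence $\gamma=1$. By (\ref{cube}), $\kappa$ is independent of $x$. The automorphism is $w\mapsto\kappa w$, which is affine.

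(b) There are now two cosets, and we identify them by right multiplication with $h_1$. By Theorem~\ref{ade}, the restriction of an automorphism $\varphi$ to either coset has the form
\begin{equation}\label{restr}
w\mapsto g\,\varphi_f(w)\,\gamma\qquad(g=(u,\kappa)\mbox{ normalizes }T_0,\ f\in M,\ \gamma\in S_n),
\end{equation}
or the form $w\mapsto gw^{-1}g'$ with $g,g'\in B_n$. The second form requires $T_0$ to contain all long reflections. The two ends of a short edge have the same image in $S_n$, so both restrictions induce the same map $\pi\mapsto\kappa\pi^{\pm1}\gamma$. In particular they have the same form, and the automorphisms of the first form make up a subgroup $A$ of index at most $2$.

We show that this index is $\eta$. Put $K:=D_n\cap\langle h_j\mid j\in H\rangle$. The cosets $Kw$ are the intersections of the components of the short edges with the two cosets of $D_n$, so automorphisms permute them. An automorphism of the second form that fixes $1$ turns right cosets in $D_n$ into left cosets. If it exists, then $K$ is normal in $D_n$, so $|H|\in\{1,n\}$. Conversely, let $T_0$ contain all long reflections. If $H=[n]$, inversion is an automorphism. If $H=\{j\}$, so is the map given by $w\mapsto w^{-1}$ and $h_jw\mapsto h_jw^{-1}$ for $w\in D_n$.

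Now let $\varphi\in A$. Its two restrictions (\ref{restr}) have the same $\kappa$ and $\gamma$. Their elements $g$ differ by a sign change normalizing $T_0$, that is, by a constant in $M$. Hence
\begin{equation}\label{form}
\varphi(y,\pi)=g\cdot\bigl(y+f(\pi)+|y|\,d(\pi),\,\pi\bigr)\cdot\gamma
\end{equation}
with $f,d\in M$, and $d$ is even because the two cosets have different images. Every map of this kind is a bijection preserving the long edges. It satisfies $\varphi(h_jw)=\kappa(e_j+d(\pi))\cdot\varphi(w)$ for $w=(y,\pi)$. So it determines $d$, and it is an automorphism if and only if
\begin{equation}\label{cond}
\{e_j+d(\pi)\mid j\in H\}=\{e_j\mid j\in\kappa^{-1}(H)\}\qquad\mbox{for all }\pi.
\end{equation}

The automorphisms with $d=0$ are those of the shape $(y,\pi)\mapsto(\kappa y+p(\pi),\kappa\pi\gamma)$ for some function $p$. They form a subgroup $A^*$ containing $\Gamma(\cP)$. For these, (\ref{cond}) says that $g$ normalizes $T$, so each is a shear followed by an affine map. By Lemma~\ref{dim}, $[A^*:\Gamma(\cP)]=2^{\nu(T)}$. By (\ref{form}), two elements of $A$ lie in the same coset $A^*\varphi$ if and only if they have the same $d$. It remains to count the even $d\in M$ that satisfy (\ref{cond}) for some $\kappa\in\Sigma$.

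A non-zero value of such a $d$ has weight $2$, and its support contains $H$. So $d=0$ if $|H|\geq3$.

If $H=\{j,k\}$, then $d=p\cdot(e_j+e_k)$ for a function $p:S_n\to\FF$, and every such $d$ satisfies (\ref{cond}) with $\kappa=1$. Condition (\ref{spline}) says that $p$ is invariant under all edges other than a double edge $jk$, and that $p=0$ if $H$ is not full. These edges generate $S_n$ unless $b=jk$ is a double bridge, in which case they generate a subgroup of index $\binom{n}{n_b}$. So there are $\lambda(T)$ choices.

If $H=\{j\}$, then $d$ is the constant $e_j+e_k$ with $k=\kappa^{-1}(j)$. It lies in $M$ if and only if $k=j$ or $\{j,k\}$ is full. Again there are $\lambda(T)$ choices.
\end{proof}

The irreducible finite reflection groups of rank at least $5$ have type $A$, $B$, $D$ or $E$. Theorems~\ref{ade} and \ref{typeB} therefore give the following classification.

\begin{theorem}\label{main}
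Let $W$ be an irreducible finite reflection group of rank $n\geq5$, and let $T$ be any generating set of reflections. Then
\[ \Gamma(\cG(W,T))=\Gamma(\cP(W,T))=W\rtimes\Aut(W,T) \]
if and only if none of the following holds:\\
(a) $T$ consists of all reflections of $W$;\\
(b) $W=B_n$ or $D_n$, and $G$ has a full cut vertex;\\
(c) $W=B_n$, $T_0$ is balanced, and $H=[n]$;\\
(d) $W=B_n$, and $H$ is a full pair;\\
(e) $W=B_n$, $H=\{j\}$, and $\{j,k\}$ is full for some $k\neq j$ in the $\Sigma$-orbit of $j$.
\end{theorem}

\section{Examples}
\label{examples}

We start with the original graphicahedra. For $W=S_p$ with $p\geq3$ we have $\Aut(W,T)=\Gamma(G)$. The only signed graph for $D_3=S_4$ with a full cut vertex is the path with two double edges, and as a set of transpositions this is the $4$-cycle. So Theorem~\ref{ade} gives index $2$ for complete graphs, index $4$ for the $4$-cycle, and index $1$ for all other graphs. This recovers the results of \cite{gan15,GM}, and agrees with the order $768=4\cdot192$ found for the $4$-cycle in \cite{gan13}.

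Next let $W=D_n$, and let $G$ be a path on $n$ vertices with all edges double. Then (\ref{nu}) gives $\nu(T)=2^n-2n$. The graph $\cG$ has valency only $2n-2$, but its group is larger than that of the graphicahedron by a factor $2^{2^n-2n}$.

Now add one short reflection $h_j$ to this doubled path. Since $h_j$ normalizes $T_0$, the Cayley graph of $B_n$ is the Cartesian product of $\cG(D_n,T_0)$ with an edge, whatever $j$ is. On the other hand, a vertex of the graphicahedron lies in two octagonal $2$-faces if $j$ is an end of the path, and in four otherwise. So Corollary~\ref{iso} does not extend to type $B_n$.

Finally we show that Theorem~\ref{main} fails in lower rank. Suppose that $T=T_1\cup\{s,s'\}$, where $s$ and $s'$ commute, $z:=ss'$ permutes $T_1$ non-trivially by conjugation, and $U:=\langle T_1,z\rangle$ does not contain $s$. The map that sends $w$ to $zw$ on $U$ and fixes all other vertices is then an automorphism of $\cG$. It moves labels from $T_1$ inside $U$ and fixes them outside $U$, so it is not affine. In $B_4$ take
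\[ s=(1\,2),\qquad s'=(3\,4),\qquad T_1=\{(2\,3),(1\,4),h_1,h_2\}. \]
Here $U$ preserves the partition $\{\{1,4\},\{2,3\}\}$ and $s$ does not. Yet none of the conditions (a)--(e) holds. In $B_3$ take $s=h_1$, $s'=(2\,3)^-$ and $T_1=\{(1\,2),(1\,3)\}$, so that $U=S_3\times\{\pm1\}$. This automorphism takes some short edges to long ones, which shows that the bound $n\geq4$ in Lemma~\ref{short} is also sharp.

\end{document}
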